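\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\half}{\tfrac12}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]

\title{Random Domino Tilings and the Uncertainty Principle:\\
A Short Proof of the Arctic Circle Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article we give a short proof of the theorem of Jockusch, Propp,
and Shor that the temperate zone of a random domino tiling of a large
Aztec diamond is nearly circular. We show that the chance that a given
domino is frozen is controlled, from above and from below, by one number:
the largest share of its squared norm that a polynomial of low degree can
place in a tail of the binomial distribution. We estimate this number by
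passing to the discrete cube, where the circle comes from the fact that
two reflections anticommute. The proof starts from the definition of a
tiling and uses only linear algebra and Hoeffding's inequality.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The purpose of this paper is to prove the Arctic Circle Theorem of
Jockusch, Propp, and Shor \cite{JPS} by elementary means.

The {\bf\boldmath Aztec diamond of order $n$} is the union of the unit
lattice squares whose centers $(\xi,\eta)$ satisfy $|\xi|+|\eta|\le n$.
A {\bf domino} consists of two lattice squares with a common edge.
Throughout, probabilities of events concerning tilings refer to the
uniform distribution on domino tilings of the diamond.

Call a lattice point $(\xi,\eta)$ a {\bf dot} if
$\xi+\eta\equiv n \pmod 2$. Just one of the two long sides of a domino has
a dot as its midpoint. We call this the dot of the domino, and we say that
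the domino is {\bf north-going} if that side faces north. A domino of a
tiling belongs to the {\bf north polar region} if it is the last of a
chain of north-going dominoes of the tiling, in which the first has an
edge on the boundary of the diamond and each shares an edge with the next.
The other three headings and polar regions are defined in the same way;
a quarter-turn of the diamond preserves the dots and permutes the four
headings. The remaining dominoes of the tiling make up the
{\bf temperate zone}. The {\bf inscribed circle} has its center at the
origin and has radius $R=n/\sqrt2$.

\begin{theorem}[Jockusch, Propp, and Shor]
\label{thm:main}
Let $\epsilon>0$. If $n$ is large enough, then with probability at least
$1-\epsilon$ the whole boundary of the temperate zone lies within distance
$\epsilon n$ of the inscribed circle, and the whole circle lies within
distance $\epsilon n$ of that boundary.
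\end{theorem}

We will obtain Theorem~\ref{thm:main} by a union bound from the following
statement about one domino at a time.

\begin{theorem}
\label{thm:one}
Fix a north-going domino contained in the diamond. Let $(\xi,\eta)$ be its
dot, let $d$ be the distance from the dot to the inscribed circle, and let
$p$ be the probability that the domino occurs in the north polar region.
\begin{itemize}
\item[(i)] If the dot is inside the circle, then $p\le 5e^{-d^2/2n}$.
\item[(ii)] If the dot is outside the circle and $\eta\ge|\xi|$, then
$p\ge 1-ne^{-d^2/2n}$.
\end{itemize}
\end{theorem}

Both halves of Theorem~\ref{thm:one} come from an extremal problem in which
tilings play no part. Let $w(x)=2^{-n}\binom nx$, and for integers
$0\le i,j\le n-1$ let
\begin{equation}
\label{eq:lambda}
\lambda(i,j)=\max_f\
\frac{\sum_{x=0}^{i}f(x)^2\,w(x)}{\sum_{x=0}^{n}f(x)^2\,w(x)},
\end{equation}
where $f$ ranges over the non-zero real polynomials of degree at most $j$.
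We will index the north-going dominoes by the pairs $(i,j)$ and show that
\begin{equation}
\label{eq:sandwich}
1-n\lambda(i,j)\ \le\ p\ \le\ 1-\lambda(i,j).
\end{equation}
What remains is to decide when $\lambda$ is near $1$ and when it is near $0$.

\begin{theorem}
\label{thm:cube}
Put $a=1-2i/n$, $\,b=1-2j/n$, $\,r=\sqrt{a^2+b^2}$, and
$\kappa=e^{-n(r-1)^2/4}$.
\begin{itemize}
\item[(i)] If $r\le1$, then $\lambda(i,j)\ge1-5\kappa$.
\item[(ii)] If $r\ge1$ and $a,b\ge0$, then $\lambda(i,j)\le\kappa$.
\end{itemize}
\end{theorem}

Apart from standard linear algebra (the Vandermonde determinant, the
Cauchy--Binet formula, and the spectral theorem for symmetric matrices),
we quote just one result, Hoeffding's inequality \cite{hoeffding}: if
$\sigma_1,\dots,\sigma_n$ are independent $\{-1,1\}$-valued random
variables with mean $\mu$, and $\delta\ge0$, then
\begin{equation}
\label{eq:hoeffding}
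\Prob[\,\sigma_1+\dots+\sigma_n\le(\mu-\delta)n\,]\le e^{-n\delta^2/2}.
\end{equation}

The plan is as follows. In section~\ref{sec:reduction} we show that whether
a domino is in the north polar region can be read off from one diagonal
line of squares. In section~\ref{sec:particles} we find the law of that
line and deduce \eqref{eq:sandwich}. In section~\ref{sec:circle} we prove
Theorem~\ref{thm:cube}, and from it Theorems~\ref{thm:one}
and~\ref{thm:main}. Section~\ref{sec:conclusion} contains some comments.

Several proofs of Theorem~\ref{thm:main} are known. The original one
\cite{JPS} uses the shuffling algorithm of \cite{EKLP} to pass to an
exclusion process, whose stationary measures it then classifies. The
second step can be shortened by the stationary comparison and convex
duality used for corner growth models (see for instance
\cite{seppalainen}), but one still needs shuffling, a subadditive limit
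theorem, and a family of stationary processes. Cohn, Elkies, and Propp
\cite{CEP} apply the saddle point method to exact placement probabilities.
Romik \cite{romik} finds the limit shape by proving a large deviation
principle and solving the associated variational problem. The argument
nearest to ours is that of Johansson \cite{J01,J02}. He showed that the
particles on a diagonal line form the Krawtchouk ensemble and that the
extreme particle marks the edge of a polar region. He then located that
particle by means of a large deviation theorem for discrete Coulomb gases
and the equilibrium measure computed in \cite{DS}. Ledoux \cite{ledoux}
later studied ensembles of this kind through moment identities.

We begin as Johansson does, but we need no asymptotic analysis of the
ensemble: no limiting density, contour integral, or formula for an
orthogonal polynomial appears below. Most of the ingredients have a
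history. Proposition~\ref{prop:frozen} combines observations from
\cite{JPS} and \cite{J02}. The count in Proposition~\ref{prop:count} goes
back to \cite{MRR,EKLP}; we derive it by the usual summation over
interlacing patterns (compare \cite{CLP,FF}). Proposition~\ref{prop:law},
with the identity used to prove it, is Johansson's, and writing a gap
probability as a Gram determinant is a standard device from random matrix
theory \cite{TW}. Theorem~\ref{thm:cube} is an explicit form of the case
of two Hamming balls in the uncertainty principle of Polyanskiy and
Samorodnitsky \cite{PS}, who obtain a more general upper bound from
non-linear log-Sobolev inequalities and hypercontractivity. Product test
functions like the one in our lower bound appear there too, and physicists
know them as spin coherent states \cite{radcliffe}. What we have not seen
elsewhere is the deduction of both sides of the Arctic Circle Theorem from
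this uncertainty principle, and the brief Chernoff-type proof of the upper
bound. We prove all of these ingredients here.

\section{Reduction}
\label{sec:reduction}

We work in the coordinates
\[
u=\half(n-\eta+\xi),\qquad v=\half(n-\eta-\xi),
\]
and we name each square by its center. The squares of the diamond become
the points of $[0,n]^2$ with one coordinate in $\mathbb Z$ and the other in
$\mathbb Z+\half$. Two squares are neighbors when they differ by
$(\pm\half,\pm\half)$, and a tiling is a pairing of neighbors
(see Figure~\ref{fig:lines}). A square has an edge on the boundary exactly
when one of its coordinates is $0$ or $n$. The dots become the integer
points, and the north-going dominoes in the diamond are
\[
N(i,j)=\{(i+\half,\,j),\ (i,\,j+\half)\},\qquad 0\le i,j\le n-1,
\]
the dot of $N(i,j)$ being $(i,j)$. Thus $N(i,j)$ has an edge on the
boundary if and only if $i=0$ or $j=0$, and it shares an edge with
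$N(i',j')$ if and only if
\begin{equation}
\label{eq:adjacent}
(i',j')-(i,j)\in\{\pm(1,0),\ \pm(0,1),\ \pm(1,-1)\}.
\end{equation}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.3]
\foreach \h in {0,0.5,1,1.5,2,2.5,3}
  \draw[gray!50,dashed] (-0.3,\h)--(3.3,\h);
\foreach \h in {0,1,2,3}
  {\node[left] at (-0.35,\h) {\small $v=\h$};
   \node[below] at (\h,-0.15) {\small $u=\h$};}
\draw[line width=5pt,gray]
  (0.5,0)--(0,0.5) (1.5,0)--(1,0.5) (0.5,1)--(0,1.5);
\draw[thick]
  (2.5,0)--(3,0.5) (2,0.5)--(1.5,1) (2.5,1)--(2,1.5)
  (1,1.5)--(1.5,2) (3,1.5)--(2.5,2) (0.5,2)--(1,2.5)
  (0,2.5)--(0.5,3) (2,2.5)--(1.5,3) (3,2.5)--(2.5,3);
\foreach \p in {0,1,2,3} \foreach \q in {0.5,1.5,2.5}
  {\filldraw[fill=white] (\p,\q) circle (2pt);
   \filldraw[fill=white] (\q,\p) circle (2pt);}
\foreach \p/\q in {2/0.5,1.5/1,1/1.5,3/1.5,1.5/2,2.5/2,0/2.5,2/2.5,3/2.5,0.5/3,1.5/3,2.5/3}
  \fill (\p,\q) circle (2pt);
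\end{tikzpicture}
\end{center}
\caption{A tiling of order 3 in the new coordinates. The north polar region
is drawn in gray and the particles in black.}
\label{fig:lines}
\end{figure}

The squares with a given second coordinate $v$ form {\bf\boldmath line $v$}.
If $v$ is an integer the line is {\bf short}, with positions
$u=\half,\tfrac32,\dots,n-\half$; otherwise it is {\bf long}, with
positions $u=0,1,\dots,n$. Every domino joins two consecutive lines.
Whenever a domino joins a long line $v$ to the short line $v+\half$, we
place a {\bf particle} on each of its two squares. Let $S_v$ be the set of
positions of the particles on line $v$.

\begin{proposition}
\label{prop:frozen}
For $0\le i,j\le n-1$, the domino $N(i,j)$ occurs in the north polar region
if and only if $S_{j+1/2}\cap[0,i]=\emptyset$.
\end{proposition}

\begin{proof}
Suppose $S_{j+1/2}\cap[0,i]=\emptyset$, so that the squares
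$(0,j+\half),\dots,(i,j+\half)$ all have partners on line $j$. The first
must be paired with $(\half,j)$, hence the second with $(\tfrac32,j)$, and
so on. The tiling therefore contains $N(0,j),\dots,N(i,j)$, and this is a
chain starting at the boundary.

For the converse, call $(i,j)$ {\bf frozen} if the tiling contains
$N(i',j')$ whenever $0\le i'\le i$ and $0\le j'\le j$; this is vacuously
true if $i$ or $j$ is $-1$. We claim that if the tiling contains $N(i,j)$,
and $(i-1,j)$ or $(i,j-1)$ is frozen, then $(i,j)$ is frozen. By symmetry
we may take $(i-1,j)$ to be frozen. Suppose $N(i,k)$ is in the tiling, with
$1\le k\le j$, and consider the square $(i,k-\half)$. Its neighbors
$(i-\half,k)$ and $(i-\half,k-1)$, if they exist, belong to $N(i-1,k)$ and
$N(i-1,k-1)$, and its neighbor $(i+\half,k)$ belongs to $N(i,k)$. Only
$(i+\half,k-1)$ is left, so $N(i,k-1)$ is in the tiling. Downward induction
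on $k$ proves the claim.

Now follow a chain of north-going dominoes from the boundary. The claim
applies to the first domino because it has $i=0$ or $j=0$. It then applies
to each later one in turn, since if $(i',j')$ is frozen and
\eqref{eq:adjacent} holds, then $(i-1,j)$ or $(i,j-1)$ is frozen. So if
$N(i,j)$ is in the north polar region, then $(i,j)$ is frozen. In
particular $N(0,j),\dots,N(i,j)$ are in the tiling, and
$S_{j+1/2}\cap[0,i]=\emptyset$.
\end{proof}

\section{The Particle Ensemble}
\label{sec:particles}

\subsection{The law of a line}

Write
$\Delta(x_1,\dots,x_k)=\prod_{l<m}(x_m-x_l)=\det[x_m^{\,l-1}]_{l,m=1}^k$,
and for a finite set $S$ let $\Delta(S)$ be the value of $\Delta$ on the
elements of $S$ in increasing order (with $\Delta(\emptyset)=1$).

For a set $S$ of positions on line $v$, let $W_v(S)$ count the ways to tile
up to line $v$ with $S$ as the set of particles there. That is, $W_v(S)$ is
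the number of tilings of the region made up of all lines before line $v$,
together with the squares of line $v$ that are in $S$ (if the line is
short) or not in $S$ (if the line is long).

\begin{proposition}
\label{prop:count}
There are constants $c_v>0$ such that $W_v(S)=c_v\Delta(S)$ if
$|S|=\lceil v\rceil$, and $W_v(S)=0$ otherwise.
\end{proposition}

\begin{proof}
This is clear for $v=0$. We pass from line $v$ to line $v+\half$, writing
$k=\lceil v\rceil$.

Suppose line $v$ is long. Its particles $x_1<\dots<x_k$ are paired with the
particles $y_1<\dots<y_k$ of the next line. Dominoes cannot reverse the
order, so $x_m=y_m\pm\half$ for each $m$. Given $T=\{y_1,\dots,y_k\}$, every
choice of signs yields a weakly increasing sequence in $\{0,\dots,n\}$, and
$\Delta$ vanishes on the sequences with a repeated term. Hence, by
multilinearity,
\[
W_{v+1/2}(T)=c_v\sum_{\text{signs}}\Delta(y_1\pm\half,\dots,y_k\pm\half)
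=c_v\det\bigl[(y_m-\half)^{l-1}+(y_m+\half)^{l-1}\bigr]
=2^kc_v\,\Delta(T).
\]
The last step holds because the polynomial in row $l$ has leading term
$2y^{l-1}$.

Suppose instead that line $v$ is short, with particle set
$T=\{y_1<\dots<y_k\}$, and let $S$ be the particle set of the next line. The
two lines together form a path, with positions $0,\half,1,\dots,n$, and the
dominoes between them pair off what is left of this path after $S\cup T$ is
removed. That can be done, in just one way, precisely when all the remaining
runs have even length. This means that the removed positions alternate
between $S$ and $T$, beginning and ending with $S$:
\[
x_0<y_1<x_1<\dots<y_k<x_k,\qquad S=\{x_0,\dots,x_k\}.
\]
Let $F_0=1$, and for $l\ge1$ let $F_l$ be a polynomial with
$F_l(x+1)-F_l(x)=(x+\half)^{l-1}$; its leading term is $x^l/l$. Summing
$c_v\Delta(T)$ over each $y_m$ separately gives
\[
W_{v+1/2}(S)=c_v\det\bigl[F_l(x_m)-F_l(x_{m-1})\bigr]_{l,m=1}^k
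=c_v\det\bigl[F_l(x_m)\bigr]_{l,m=0}^k=\frac{c_v}{k!}\,\Delta(S).
\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:law}
For $0\le j\le n-1$, the set $S_{j+1/2}$ has $j+1$ elements, and the
probability that it equals a given $(j+1)$-element subset $S$ of
$\{0,\dots,n\}$ is proportional to $\Delta(S)^2\prod_{x\in S}w(x)$.
\end{proposition}

\begin{proof}
Let $S^c=\{0,\dots,n\}\setminus S$. Cut the tiling at line $j+\half$ and
reflect the second part by $v\mapsto n-v$. This shows that the number of
tilings with $S_{j+1/2}=S$ is $W_{j+1/2}(S)\,W_{n-j-1/2}(S^c)$, which is zero
unless $|S|=j+1$, and is then a constant times $\Delta(S)\Delta(S^c)$. With
$\Gamma=\prod_{x\in S,\,y\in S^c}|x-y|$ we have
\[
\Delta(S)\Delta(S^c)\,\Gamma=\Delta(\{0,\dots,n\}),\qquad
\Delta(S)^2\,\Gamma=\prod_{x\in S}\prod_{y\ne x}|x-y|
=\prod_{x\in S}x!\,(n-x)!.
\]
Dividing the first equation by the second gives the result.
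\end{proof}

\subsection{Gaps}

\begin{proposition}
\label{prop:gap}
For $0\le i,j\le n-1$,
\[
1-n\lambda(i,j)\ \le\ \Prob\bigl[\,S_{j+1/2}\cap[0,i]=\emptyset\,\bigr]
\ \le\ 1-\lambda(i,j).
\]
\end{proposition}

\begin{proof}
Give the polynomials of degree at most $j$ the inner product
$\sum_{x=0}^nf(x)g(x)w(x)$. Choose an orthonormal basis $f_0,\dots,f_j$ that
diagonalizes the form $\sum_{x=0}^if(x)g(x)w(x)$. The eigenvalues
$\lambda_0,\dots,\lambda_j$ lie in $[0,1]$, and the largest of them is
$\lambda(i,j)$. For $|S|=j+1$, the determinant $D(S)$ of the matrix
$[f_l(x)]_{0\le l\le j,\ x\in S}$ is a fixed non-zero multiple of
$\Delta(S)$. By the Cauchy--Binet formula, for any $E\subseteq\{0,\dots,n\}$,
\[
\sum_{S\subseteq E,\ |S|=j+1}D(S)^2\prod_{x\in S}w(x)
=\det\Bigl[\,\sum_{x\in E}f_l(x)f_m(x)w(x)\Bigr]_{l,m=0}^j .
\]
The right side is $1$ for $E=\{0,\dots,n\}$, and it is
$\prod_l(1-\lambda_l)$ for $E=\{i+1,\dots,n\}$. By
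Proposition~\ref{prop:law}, the probability in question is therefore
$\prod_l(1-\lambda_l)$, which lies between $1-\sum_l\lambda_l$ and
$1-\max_l\lambda_l$.
\end{proof}

Propositions~\ref{prop:frozen} and~\ref{prop:gap} together give
\eqref{eq:sandwich} for the domino $N(i,j)$.

\section{Identification of the Circle}
\label{sec:circle}

The weight $w$ is the law of the number $|\omega|$ of negative coordinates
of a uniformly random $\omega\in\{-1,1\}^n$. So let us consider real
functions on this cube, with
$\|g\|^2=2^{-n}\sum_\omega g(\omega)^2$. The monomials
$\chi_A(\omega)=\prod_{m\in A}\omega_m$, for $A\subseteq\{1,\dots,n\}$, form
an orthonormal basis. With $a$ and $b$ as in Theorem~\ref{thm:cube}, define
two orthogonal projections:
\begin{itemize}
\item $Q$ keeps the values at the points $\omega$ with $|\omega|\le i$, that
is, with $n-2|\omega|\ge an$;
\item $P$ keeps the coefficients of the $\chi_A$ with $|A|\le j$, that is,
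with $n-2|A|\ge bn$.
\end{itemize}
Call a function {\bf symmetric} if it is unchanged by permuting coordinates.
If $f$ is a polynomial of degree at most $j$, then $f(|\omega|)$ is a
symmetric function in the range of $P$, since
$|\omega|=\half(n-\sum_m\omega_m)$ and $\omega_m^2=1$. The map
$f\mapsto f(|\omega|)$ is injective, and its image is the whole space of
symmetric functions in the range of $P$, because that space is spanned by
the $j+1$ functions $\sum_{|A|=l}\chi_A$, $0\le l\le j$. Thus
\eqref{eq:lambda} becomes
\begin{equation}
\label{eq:cube}
\lambda(i,j)=\max\bigl\{\,\|Qg\|^2/\|g\|^2:\
g\text{ symmetric},\ Pg=g\ne0\,\bigr\}.
\end{equation}

\subsection{Lower bound}

\begin{proposition}
\label{prop:lower}
If $r\le1$, then $\lambda(i,j)\ge1-5\kappa$.
\end{proposition}

\begin{proof}
We may assume $\kappa<\frac15$. Move from $(a,b)$ in the direction $(1,1)$
until the unit circle is reached, at a point
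\[
(a+\delta,\ b+\delta)=(\sin2\alpha,\ \cos2\alpha).
\]
The distance traveled is at least $1-r$, so $\delta\ge(1-r)/\sqrt2$ and
$e^{-n\delta^2/2}\le\kappa$. Let
\[
\phi(\omega)=\prod_{m=1}^n(\cos\alpha+\omega_m\sin\alpha)
=\sum_A(\cos\alpha)^{n-|A|}(\sin\alpha)^{|A|}\,\chi_A(\omega).
\]
The numbers $2^{-n}\phi(\omega)^2=\prod_m\half(1+\omega_m\sin2\alpha)$ form
a probability distribution on points $\omega$, under which $n-2|\omega|$ is
a sum of $n$ independent signs with mean $\sin2\alpha=a+\delta$. The squared
coefficients of $\phi$ form a probability distribution on sets $A$, under
which $n-2|A|$ is a sum of $n$ independent signs with mean
$\cos^2\alpha-\sin^2\alpha=b+\delta$. Hence $\|\phi\|=1$, and two uses of
\eqref{eq:hoeffding} give
\[
\|\phi-Q\phi\|^2\le\kappa,\qquad \|\phi-P\phi\|^2\le\kappa .
\]
The function $g=P\phi$ is symmetric, with $\|g\|^2\ge1-\kappa$ and
$\|g-Qg\|\le\|\phi-Q\phi\|+\|\phi-g\|\le2\sqrt\kappa$. So \eqref{eq:cube}
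gives $1-\lambda(i,j)\le4\kappa/(1-\kappa)\le5\kappa$.
\end{proof}

\subsection{Upper bound}

\begin{proposition}
\label{prop:upper}
If $r\ge1$ and $a,b\ge0$, then $\lambda(i,j)\le\kappa$.
\end{proposition}

\begin{proof}
Let $Z_m$ be the operator that multiplies a function by $\omega_m$, and let
$X_m$ be the operator that replaces $\omega_m$ by $-\omega_m$ in its
argument. These operators are self-adjoint, those with different indices
commute, and
\[
Z_m^2=X_m^2=I,\qquad Z_mX_m=-X_mZ_m .
\]
Consequently
\begin{equation}
\label{eq:pythagoras}
(aZ_m+bX_m)^2=(a^2+b^2)\,I,
\end{equation}
so $aZ_m+bX_m$ has operator norm $r$.

Put $t=(r-1)/(4r)$, and note that $0\le t(a+b)\le1$. In the product of the
power series for $e^{taZ_m}$ and $e^{tbX_m}$, the terms of degree two or
more in $t$ have total norm at most
$e^{t(a+b)}-1-t(a+b)\le t^2(a+b)^2\le2t^2r^2$. Therefore
\begin{equation}
\label{eq:onesite}
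\bigl\|e^{taZ_m}e^{tbX_m}\bigr\|\le1+tr+2t^2r^2\le e^{tr+2t^2r^2}.
\end{equation}

Now let $Z=\sum_mZ_m$ and $X=\sum_mX_m$. The operator $Z$ is multiplication
by $n-2|\omega|$, and $X\chi_A=(n-2|A|)\chi_A$. Since $a,b\ge0$, the
definitions of $Q$ and $P$ give
\[
\bigl\|Qe^{-taZ}\bigr\|\le e^{-ta^2n},\qquad
\bigl\|e^{-tbX}P\bigr\|\le e^{-tb^2n}.
\]
Applying these bounds and \eqref{eq:onesite} to the factorization
\[
QP=\bigl(Qe^{-taZ}\bigr)\,
\Bigl(\,\prod_{m=1}^ne^{taZ_m}e^{tbX_m}\Bigr)\,
\bigl(e^{-tbX}P\bigr),
\]
we obtain
\[
\|QP\|\le e^{n(-tr^2+tr+2t^2r^2)}=e^{-n(r-1)^2/8}.
\]
By \eqref{eq:cube}, $\lambda(i,j)\le\|QP\|^2\le\kappa$.
\end{proof}

\subsection{Conclusion of Proof}

Propositions~\ref{prop:lower} and~\ref{prop:upper} are the two parts of
Theorem~\ref{thm:cube}.

In the original coordinates, the dot of $N(i,j)$ is
$(\xi,\eta)=\frac n2(b-a,\ a+b)$. Its distance from the origin is $rR$, so
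its distance from the inscribed circle is $d=|r-1|R$, and
$\kappa=e^{-d^2/2n}$. The condition $\eta\ge|\xi|$ says that $a,b\ge0$, or
equivalently $i,j\le n/2$. Thus \eqref{eq:sandwich} and
Theorem~\ref{thm:cube} yield Theorem~\ref{thm:one}.

Finally, fix $d$ with $0<d<R-2$. There are $n^2$ possible dominoes of each
heading. By Theorem~\ref{thm:one}, its three rotations, and a union bound,
both of the following hold with probability at least $1-20n^3e^{-d^2/2n}$.
\begin{itemize}
\item[(a)] No domino whose dot is within distance $R-d$ of the origin
belongs to a polar region.
\item[(b)] Each $N(i,j)$ with $i,j\le n/2$ whose dot is at distance at least
$R+d$ from the origin occurs in the north polar region, and likewise for the
other three headings.
\end{itemize}
Assume (a) and (b). Every point of a domino is within distance $\sqrt2<2$ of
its dot. The diamond contains the disk of radius $R$ about the origin, so by
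(a) the temperate zone contains the disk of radius $R-d-2$. Next, take any
square of the diamond that has a point at distance $R+d+2$ or more from the
origin. After a rotation, its coordinates satisfy $u,v\le n/2$. The square
is then half of $N(\lfloor u\rfloor,\lfloor v\rfloor)$, which by (b) lies in
the north polar region. So the temperate zone is contained in the disk of
radius $R+d+2$.

It follows that the boundary of the temperate zone lies in the annulus
between these two disks and meets every ray from the origin. We may assume
$\epsilon<\half$. Taking $d=\epsilon n-2$, we see that the conclusion of
Theorem~\ref{thm:main} fails with probability at most
$20n^3e^{-(\epsilon n-2)^2/2n}$ once $\epsilon n>2$. This tends to $0$, and
the theorem is proved.

\section{Conclusion}
\label{sec:conclusion}

The proof offers a reason why the boundary is a circle. The two coordinates
of a domino enter \eqref{eq:lambda} in different guises, one as a position
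and the other as a degree. On the cube these are measured by the operators
$Z$ and $X$, and a domino is frozen with high probability when no function
comes close to having both $Z\ge an$ and $X\ge bn$. Product functions
realize, approximately, every pair of values $(Z/n,X/n)$ on the unit circle,
and the identity \eqref{eq:pythagoras} rules out the pairs beyond it.

Since all the estimates are explicit, they give somewhat more than
Theorem~\ref{thm:main} asks for. With $d=3\sqrt{n\log n}$ and $n$ large, the
boundary stays within distance $d+2$ of the circle except with probability
at most $20n^{-3/2}$. The heavier methods remain necessary for finer
information: the argument above does not reach the true scale $n^{1/3}$ of
the boundary fluctuations, found by Johansson \cite{J02,J05}, nor does it
describe the local statistics inside the circle \cite{CEP}.

\end{document}
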